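# A short proof of the Launois–Oppong theorem on derivations of quantum second Weyl algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Launois and Oppong determined the derivations of the simple quotients $A_{\alpha,\beta}$ of $U_q^+(G_2)$. We give a short elementary proof that starts from the PBW presentation and uses one quantum torus and four binomial identities. It treats all $(\alpha,\beta)\neq(0,0)$ at once, over any field, and shows that the statement needs a correction in characteristic $2$.

## 1. Introduction

### The algebras

Let $K$ be a field and let $q\in K^\times$ not be a root of unity. Define the nonzero scalars
$$s=1-q^2,\qquad c=1+q^2+q^4,\qquad a=c/s,\qquad b=q^9s/c^2 .$$
The algebra $A=U_q^+(G_2)$ has generators $E_1,\dots,E_6$ and the following relations [dG], numbered as in [LO]:
$$
\begin{aligned}
E_{i+1}E_i&=q^{-3}E_iE_{i+1} &&(1\le i\le5),\\
E_{i+2}E_i&=q^{-1}E_iE_{i+2}-q^{-3}c\,E_{i+1} &&(i=1,3),\\
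E_{i+2}E_i&=q^{-3}E_iE_{i+2}-s^2c^{-1}E_{i+1}^3 &&(i=2,4),
\end{aligned}
$$
$$[E_4,E_1]=[E_5,E_2]=sE_3^2,\qquad [E_6,E_3]=sE_5^2,\qquad E_5E_1=qE_1E_5-(1+q^2)E_3,$$
$$E_6E_1=q^3E_1E_6-q^3E_5,\qquad E_6E_2=q^3E_2E_6+(c-2)E_4+q^2sE_3E_5 .$$

The only result we quote is the PBW theorem [BG, Chapter I.6]: *$A$ is an iterated Ore extension of $K$ in $E_1,\dots,E_6$.* Thus $A$ is a noetherian domain with basis $E_1^{n_1}\cdots E_6^{n_6}$, and it has a skew field of fractions.

Put
$$Y_1=E_3,\qquad Y_2=E_4,\qquad Y_3=E_2E_4+bE_3^3,\qquad Y_4=E_3E_5+aE_4 .$$
The two central elements of [LO] are
$$\Omega_1=E_1Y_4+g,\qquad \Omega_2=Y_3E_6+h, \tag{1}$$
where
$$g=aE_2E_5-\frac{q^6}{s}E_3^2,\qquad h=bE_2E_5^3-G,\qquad G=q^2bE_3^2E_5^2+\frac{q^9}{c}E_3E_4E_5+\frac{q^{12}}{sc}E_4^2 .$$
Their centrality belongs to the setting of the theorem, but we check it in the Appendix for completeness. Fix $(\alpha,\beta)\in K^2\setminus\{(0,0)\}$ and set
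$$\mathfrak m=(\Omega_1-\alpha)A+(\Omega_2-\beta)A,\qquad B=A_{\alpha,\beta}=A/\mathfrak m .$$

The relations are homogeneous for the $\mathbb Z^2$-grading in which $E_1,\dots,E_6$ have degrees
$$(2,-1),\quad(3,-1),\quad(1,0),\quad(0,1),\quad(-1,1),\quad(-3,2).$$
For $\lambda,\mu\in K$, let $\partial_{\lambda,\mu}$ be the derivation of $A$ that acts in degree $(i,j)$ as the scalar $i\lambda+j\mu$. The elements $\Omega_1$ and $\Omega_2$ have degrees $(2,0)$ and $(0,2)$. Hence $\partial_{\lambda,\mu}$ descends to $B$ whenever $2\alpha\lambda=2\beta\mu=0$.

### The theorem

**Theorem.** *Every $K$-derivation of $B$ has the form*
$$\operatorname{ad}_x+\partial_{\lambda,\mu},\qquad x\in B,\quad 2\alpha\lambda=2\beta\mu=0 .$$
*The pair $(\lambda,\mu)$ is unique, and $x$ is unique up to adding a scalar.*

The derivations called $\theta$ and $\tilde\theta$ in [LO] are $\partial_{0,1}$ and $\partial_{-1,0}$. So for $\operatorname{char}K\ne2$ this is the whole of the main theorem of [LO]:

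- if $\alpha\beta\neq0$, every derivation is inner and $HH^1(A_{\alpha,\beta})=0$;
- $HH^1(A_{\alpha,0})$ is one-dimensional, spanned by the class of $\theta$;
- $HH^1(A_{0,\beta})$ is one-dimensional, spanned by the class of $\tilde\theta$.

The arXiv version of [LO] places no restriction on $K$. In characteristic $2$ its statement must be corrected: both $\theta$ and $\tilde\theta$ always descend, and the Theorem gives $\dim HH^1(B)=2$.

### Earlier work

The proof in [LO] first studies $B$ using Cauchon's deleting derivations algorithm, the Goodearl–Letzter stratification, and the Weyl group description of the torus-invariant primes. It then constructs bases of $B$ and of two intermediate localizations. A derivation is written as $\operatorname{ad}_x+\delta$ on a quantum torus [OP], and $x$ is brought down a tower of localizations by solving recursions for its coefficients. For the two cases with $\alpha\beta=0$, the reader is referred to Oppong's thesis. Type $B_2$ is treated in [LO2].

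Launois, Lopes and Oppong [LLO] later computed the derivations of $U_q^+(\mathfrak g)$ itself in characteristic $0$; a Poisson version is in [LLO2]. They use the Goodearl–Yakimov initial cluster and a theorem on intersections of localizations. In [LLO] they announce that similar techniques show that all derivations of certain primitive quotients are inner. I know of no written account of that extension, and of no other proof of the theorem of [LO].

### What is new

The proof below needs no theory of prime ideals, no deleting derivations, no basis of $B$, no tower of localizations and no intersection theorem. It also reverses the order of the earlier arguments, determining $\delta$ first and $x$ afterwards.

1. Four binomial identities give all the linear conditions on $\delta$, with no information needed about $x$. These conditions show that $\delta$ preserves $B$.
2. The denominators of $x$ then form a two-sided ideal of $B$. The same four identities, together with (1), show that this ideal is $B$.

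The parameters matter in step 1 only because $\alpha$ and $\beta$ each multiply one term of one binomial. This is why all cases are handled together. The simplicity of $B$ and its group of units, the latter stated without proof in [LO], follow in a few lines (Section 5).

Several ingredients are borrowed. Passing to a quantum torus is the strategy of [LL, LO], and inverting only some cluster variables is used in [LLO]. The $Y_k$ are modelled on the clusters of [GY]. In that language, (4) below consists of exchange relations and (5) is the compatibility condition of [BZ]. The ring in the proof of Lemma 4 is a generalized Weyl algebra [Ba]. The ideal of denominators is a standard device from the theory of X-inner derivations. We prove everything we use from these sources.

## 2. Four binomial identities

We work in the skew field of fractions of $A$. For nonzero $u,v$ with $uv=q^nvu$, we say that $u$ and $v$ *$q$-commute* and write $\omega(u,v)=n\in\mathbb Z$. This integer is additive under products in each argument.

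Let $C$ be the span of the PBW monomials in $E_2,\dots,E_5$. It is a subalgebra containing $g$, $h$ and all $Y_k$, and $C\cap E_1C=C\cap CE_6=0$. For $2\le i\le5$, the relations have the form
$$E_iE_1\in q^{n}E_1E_i+C,\qquad E_6E_i\in q^{n'}E_iE_6+C.$$
Comparing coefficients of $E_1$ in $E_i\Omega_1=\Omega_1E_i$ gives $\omega(Y_4,E_i)=n$. Comparing coefficients of $E_6$ in $E_i\Omega_2=\Omega_2E_i$ gives $\omega(Y_3,E_i)=-n'$. This yields the table below, and the matrix follows from the table and $E_3E_4=q^3E_4E_3$:
$$
\begin{array}{c|rrrr|rr}
\omega&E_2&E_3&E_4&E_5&g&h\\\hline
Y_3&-3&0&3&3&0&6\\
Y_4&-3&-1&0&1&-2&0
\end{array}
\qquad
\big(\omega(Y_i,Y_j)\big)=\begin{pmatrix}0&3&0&1\\-3&0&-3&0\\0&3&0&3\\-1&0&-3&0\end{pmatrix}. \tag{2}
$$
This integer matrix has determinant $36\ne0$.

Write $Y^m=Y_1^{m_1}\cdots Y_4^{m_4}$ for $m\in\mathbb Z^4$. A *$Y$-monomial* is a nonzero scalar multiple of some $Y^m$ with all $m_i\geq0$. Let $T$ be the algebra spanned by all the $Y^m$, $m\in\mathbb Z^4$.

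Order the PBW monomials lexicographically, comparing exponents of $E_1$ first. The correction term in the relation for $E_jE_i$ involves only generators strictly between $E_i$ and $E_j$, so leading exponents add under multiplication. The leading monomials of $Y_1,Y_2,Y_3,Y_4,\Omega_1,\Omega_2$ are
$$E_3,\quad E_4,\quad E_2E_4,\quad E_3E_5,\quad E_1E_3E_5,\quad E_2E_4E_6,$$
and their exponent vectors are linearly independent. After clearing negative exponents, it follows that the elements $Y^m\Omega_1^i\Omega_2^j$ are linearly independent. Thus $T$ is a quantum torus with basis $(Y^m)$, and $T[\Omega_1,\Omega_2]$ is a polynomial ring over $T$.

The definitions of $Y_3$ and $Y_4$ show that $E_2,E_5\in T$, so $C\subseteq T$. By (1),
$$E_1=(\Omega_1-g)Y_4^{-1},\qquad E_6=Y_3^{-1}(\Omega_2-h). \tag{3}$$
Hence $A\subseteq T[\Omega_1,\Omega_2]$.

**Lemma 1.** *Define $Y'_k\in A$ by the table below. Then*
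$$Y_k'=(M_k+N_k)Y_k^{-1}, \tag{4}$$
*where $M_k$ and $N_k$ are nonzero scalar multiples of the entries shown:*
$$
\begin{array}{c|c|c|c}
k&Y_k'&M_k&N_k\\\hline
1&E_5&Y_4&Y_2\\
2&E_2&Y_3&Y_1^3\\
3&E_4E_6+bE_5^3&Y_4^3&\Omega_2Y_2\\
4&E_1E_3+aE_2&Y_3&\Omega_1Y_1
\end{array}
$$
*Moreover,*
$$\omega(Y_j,M_k)=\omega(Y_j,N_k)\iff j\ne k. \tag{5}$$

*Proof.* For $k=1,2$, equation (4) restates the definitions of $Y_4$ and $Y_3$.

For $k=4$, expand and use $q^{-3}a^2b=q^6/s$:
$$Y_4'Y_1^{-1}Y_4=E_1Y_4+aE_2E_5+q^{-3}a^2E_2E_4E_3^{-1}=\Omega_1+q^{-3}a^2Y_3Y_1^{-1}.$$
Now solve for $Y_4'$.

For $k=3$, put $P_n=E_3^nE_5^n$. By (2), $Y_4$ commutes with $E_4$, and
$$P_nY_4=q^{-n}E_3^nY_4E_5^n=q^{-n}P_{n+1}+q^{2n}aP_nE_4.$$
Starting from $P_0=1$, this gives
$$Y_4^3=q^{-3}P_3+q^{-1}acP_2E_4+a^2cP_1E_4^2+a^3E_4^3 .$$
Substituting the values of $a$ and $b$, we get $q^{-6}b^2Y_4^3E_4^{-1}=b^2E_3^3E_4^{-1}E_5^3+G$. Therefore
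$$Y_3Y_2^{-1}Y_3'=Y_3E_6+bE_2E_5^3+b^2E_3^3E_4^{-1}E_5^3=\Omega_2+q^{-6}b^2Y_4^3Y_2^{-1}.$$
Now solve for $Y_3'$.

Finally, by (2), the matrix with entries $\omega(Y_j,M_k)-\omega(Y_j,N_k)$ is $\operatorname{diag}(-2,6,6,-2)$. ∎

## 3. The algebra $B$ inside the torus

**Lemma 2.** *A two-sided ideal of $B$ that contains the image of a $Y$-monomial is equal to $B$.*

*Proof.* Let $J\subseteq A$ be the preimage of the ideal. We use the following rule:

> If $W\in J$, $u+v\in A$ and $\omega(W,u)\ne\omega(W,v)$, then $uW\in J$.

Indeed, $W(u+v)-q^{\omega(W,v)}(u+v)W$ lies in $J$ and is a nonzero scalar multiple of $uW$.

Let $W\in J$ be a $Y$-monomial in which $Y_k$ occurs. By (4) and (5), the rule applies to $u=M_kY_k^{-1}$ and $v=N_kY_k^{-1}$. So we stay in $J$ when we replace one factor $Y_k$ of $W$ by $M_k$. The available replacements are
$$Y_1\to Y_4,\qquad Y_2\to Y_3,\qquad Y_3\to Y_4^3,\qquad Y_4\to Y_3 .$$
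The first two remove all factors $Y_1$ and $Y_2$. Then the third shows that $J$ contains a power of $Y_4$, and the fourth shows that $J$ contains a power of $Y_3$.

Next apply the rule to $E_1=\Omega_1Y_4^{-1}-gY_4^{-1}$ and $W=\Omega_1^iY_4^n\in J$ with $n>0$. This is allowed because $\omega(Y_4,g)\neq0$, and it gives $\Omega_1^{i+1}Y_4^{n-1}\in J$. So $J$ contains a power of $\Omega_1$. In the same way, $E_6=\Omega_2Y_3^{-1}-Y_3^{-1}h$ and $\omega(Y_3,h)\ne0$ show that $J$ contains a power of $\Omega_2$.

Since $J\supseteq\mathfrak m$ and $(\alpha,\beta)\ne(0,0)$, we conclude that $1\in J$. ∎

Let $\pi:T[\Omega_1,\Omega_2]\to T$ be evaluation at $(\alpha,\beta)$.

**Lemma 3.** *The map $\pi$ induces an embedding $B\hookrightarrow T$.*

*Proof.* Let $\mathfrak n=A\cap\ker\pi$, which contains $\mathfrak m$. Each $r\in\mathfrak n$ has the form $(\Omega_1-\alpha)f_1+(\Omega_2-\beta)f_2$ with $f_i\in T[\Omega_1,\Omega_2]$. Hence $Wr\in\mathfrak m$ for every sufficiently high power $W$ of $Y_1Y_2Y_3Y_4$.

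Since $\mathfrak n$ is finitely generated as a right ideal, a single such $W$ satisfies $W\mathfrak n\subseteq\mathfrak m$. So the two-sided ideal $\{r\in A:r\mathfrak n\subseteq\mathfrak m\}$ contains both $\mathfrak m$ and $W$. By Lemma 2 it contains $1$, and so $\mathfrak n=\mathfrak m$. ∎

From now on we identify $B$ with $\pi(A)\subseteq T$ and keep the same names for images under $\pi$. Thus (3) and (4) hold with $\Omega_1=\alpha$ and $\Omega_2=\beta$. The terms $M_k$, $N_1$ and $N_2$ are always nonzero, while
$$N_3=0\iff\beta=0,\qquad N_4=0\iff\alpha=0 .$$

Let $Q_k\subseteq T$ be the subalgebra generated by the $Y_j^{\pm1}$ with $j\ne k$. Then $T=\bigoplus_{n\in\mathbb Z}Q_kY_k^n$ is graded by the degree in $Y_k$. By (4), $Y_k'$ is homogeneous of degree $-1$. By (5), it $q$-commutes with the generators of $Q_k$, so $Y_k'Q_k=Q_kY_k'$.

In a product of nonzero elements of $T$, the lexicographically highest terms multiply without cancellation, and so do the lowest terms. Consequently:
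$$\text{if }N_k\ne0,\text{ every nonzero element of }Q_kY_k'\text{ has at least two terms.} \tag{6}$$

**Lemma 4.** *For every element of $B$, its component of degree $-1$ in $Y_k$ lies in $Q_kY_k'$.*

*Proof.* Both $Y_k$ and $Y_k'$ normalize $Q_k$, and their product in either order lies in $Q_k$. Hence
$$R=\bigoplus_{n>0}Q_k(Y_k')^n\ \oplus\ \bigoplus_{n\ge0}Q_kY_k^n$$
is a graded subalgebra of $T$, whose component of degree $-1$ is $Q_kY_k'$. It suffices to show that $B\subseteq R$.

The algebra $R$ contains every $Y_j$. It contains $Y_k'$ by definition, and the other $Y_j'$ by (4). So it contains $E_2,\dots,E_5$, and hence $g$ and $h$. Finally,
$$E_1=(\alpha-g)Y_4^{-1}=(Y_4'-aE_2)Y_1^{-1},\qquad E_6=Y_3^{-1}(\beta-h)=Y_2^{-1}(Y_3'-bE_5^3).$$
In each case at least one of the two expressions avoids $Y_k^{-1}$. So $E_1,E_6\in R$. ∎

## 4. Proof of the Theorem

Let $D$ be a derivation of $B$. Every element of $T$ has the form $W^{-1}r$, with $W$ a $Y$-monomial and $r\in B$. So $T$ is an Ore localization of $B$, and $D$ extends uniquely to $T$. (Apply the universal property of localization to the homomorphism $B\to T[\varepsilon]/(\varepsilon^2)$, $r\mapsto r+\varepsilon D(r)$.)

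**Step 1. We have $D=\operatorname{ad}_x+\delta$, where $x\in T$ and $\delta(Y_i)=\lambda_iY_i$ for some $\lambda_i\in K$.**

This is a case of a result of Osborn and Passman [OP]; here is the proof. Since $T$ is finitely generated and $\mathbb Z^4$-graded, $D$ is a finite sum of homogeneous derivations $D_m$. Fix $m\ne0$ and write
$$D_m(Y_i)=\gamma_iY^mY_i,\qquad Y_iY^m=\chi_iY^mY_i\qquad(\gamma_i,\chi_i\in K).$$
Applying $D_m$ to the commutation relation between $Y_i$ and $Y_j$ gives $\gamma_i(1-\chi_j)=\gamma_j(1-\chi_i)$. The matrix in (2) is nonsingular and $q$ is not a root of unity, so $\chi_j\neq1$ for some $j$. Then $D_m$ is the inner derivation defined by $\gamma_j(1-\chi_j)^{-1}Y^m$. Take $\delta=D_0$.

**Step 2. We have $\delta=\partial_{\lambda_1,\lambda_2}$ and $2\alpha\lambda_1=2\beta\lambda_2=0$.**

Fix $k$ with $N_k\ne0$, and let $x_0\in Q_k$ be the component of $x$ of degree $0$ in $Y_k$. The element $D(Y_k')$ lies in $B$, and its component of degree $-1$ is $[x_0,Y_k']+\delta(Y_k')$. The commutator lies in $Q_kY_k'$. So Lemma 4 gives $\delta(Y_k')\in Q_kY_k'$.

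Let $\xi$ and $\eta$ be the eigenvalues of $\delta$ on $M_kY_k^{-1}$ and $N_kY_k^{-1}$. Then
$$(\xi-\eta)M_kY_k^{-1}=\delta(Y_k')-\eta Y_k'\in Q_kY_k' ,$$
and (6) forces $\xi=\eta$. Reading off the four rows of Lemma 1, we obtain
$$\lambda_4=\lambda_2,\qquad\lambda_3=3\lambda_1,\qquad\beta(3\lambda_4-\lambda_2)=0,\qquad\alpha(\lambda_3-\lambda_1)=0 .$$

It follows that $2\alpha\lambda_1=2\beta\lambda_2=0$, so $\partial_{\lambda_1,\lambda_2}$ is a derivation of $B$. It multiplies $Y_1,\dots,Y_4$ by $\lambda_1,\lambda_2,3\lambda_1,\lambda_2$. Hence its extension to $T$ is $\delta$.

**Step 3. We have $x\in B$.**

By Step 2, $\operatorname{ad}_x=D-\delta$ preserves $B$. The set $I=\{r\in B:rx\in B\}$ is a left ideal of $B$, and it contains a $Y$-monomial. It is also a right ideal, because for $r\in I$ and $r'\in B$ we have
$$rr'x=(rx)r'-r[x,r']\in B .$$
By Lemma 2, $1\in I$. That is, $x\in B$.

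**Step 4. Uniqueness.**

For any $x\in T$, the coefficient of $Y_i$ in $[x,Y_i]$ is zero. So if $D=\operatorname{ad}_x+\partial_{\lambda,\mu}$, then $\lambda$ is the coefficient of $Y_1$ in $D(Y_1)$, and $\mu$ is the coefficient of $Y_2$ in $D(Y_2)$. Thus $D$ determines $(\lambda,\mu)$ and $\operatorname{ad}_x$. An element of $T$ that commutes with all $Y_i$ is a scalar, because the matrix in (2) is nonsingular. So $x$ is determined up to adding a scalar. ∎

## 5. Simplicity and units

**Corollary.** *The algebra $B$ is a simple domain. Its group of units is $K^\times$ if $\alpha\beta\ne0$, is $K^\times Y_4^{\mathbb Z}$ if $\alpha=0$, and is $K^\times Y_3^{\mathbb Z}$ if $\beta=0$.*

*Proof.* By Lemma 3, $B$ is a domain. A nonzero ideal contains a nonzero polynomial $f$ in the $Y_i$; choose one with the fewest terms. If distinct $Y^m$ and $Y^{m'}$ occur in $f$, pick $i$ with $\omega(Y_i,Y^m)\ne\omega(Y_i,Y^{m'})$. Then $Y_if-q^{\omega(Y_i,Y^m)}fY_i$ is nonzero and has fewer terms, a contradiction. So $f$ is a $Y$-monomial, and the ideal is $B$ by Lemma 2.

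A unit of $B$ is a unit of $T$, hence a scalar multiple of some $Y^m$. If $m_k\neq0$, we may assume that $m_k<0$ by passing to the inverse. Lemma 4 and (6), applied to $Y^mY_k^{-m_k-1}\in B$, then give $N_k=0$. So there are no units other than those listed.

Conversely, if $\alpha=0$, then $Y_4$ $q$-commutes with every $E_i$, by (2) and (3). Hence $BY_4=Y_4B$ is an ideal, and it equals $B$ by Lemma 2. The same argument applies to $Y_3$ if $\beta=0$. ∎

## Appendix. The elements $\Omega_1$ and $\Omega_2$ are central

This check uses only the defining relations. They show that $E_1$ and $E_6$ generate $A$, so there are four commutators to consider. Put $t=1+q^2$, and note that $st=1-q^4$, $sc=1-q^6$ and $t^2-c=q^2$. Each formula below is obtained by putting a product in PBW order.

**$\Omega_1$ and $E_1$.** We have $[Y_4,E_1]=-q^{-2}sg$ and
$$E_2E_5E_1=q^{-2}E_1E_2E_5-tE_2E_3,\qquad E_3^2E_1=q^{-2}E_1E_3^2-q^{-6}ctE_2E_3 .$$
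Hence $[g,E_1]=q^{-2}sE_1g=-[E_1Y_4,E_1]$.

**$\Omega_1$ and $E_6$.** We have $E_6Y_4=q^{-3}Y_4E_6$, $E_5Y_4=q^{-1}Y_4E_5$ and
$$[E_6,E_2E_5]=q^2sE_3E_5^2+(c-2)E_4E_5,\qquad [E_6,E_3^2]=st\,(q^{-2}E_3E_5^2-q^{-6}cE_4E_5).$$
Hence $[E_6,g]=q^2Y_4E_5=-[E_6,E_1Y_4]$.

**$\Omega_2$ and $E_1$.** From $E_3^3E_1=q^{-3}E_1E_3^3-q^{-9}c^2E_2E_3^2$ we get $Y_3E_1=q^{-3}E_1Y_3$. Also,
$$
\begin{aligned}
{}[E_2E_5^3,E_1]&=-q^{-2}ctE_2E_3E_5^2+q^{-6}c^2tE_2E_4E_5,\\
[E_3^2E_5^2,E_1]&=-q^{-4}ctE_2E_3E_5^2-q^{-1}t^2E_3^3E_5+q^{-3}ctE_3^2E_4,\\
[E_3E_4E_5,E_1]&=-q^{-2}cE_2E_4E_5+qsE_3^3E_5-q^{-3}tE_3^2E_4,\\
[E_4^2,E_1]&=s(1+q^{-6})E_3^2E_4 .
\end{aligned}
$$
Hence $[h,E_1]=q^3Y_3E_5=-[Y_3E_6,E_1]$.

**$\Omega_2$ and $E_6$.** Write $\Delta(u)=E_6u-q^{-6}uE_6$. Then
$$
\begin{aligned}
{}[E_6,E_2E_4]&=-q^3s^2c^{-1}E_2E_5^3+q^{-1}sE_3E_4E_5+(c-2)E_4^2,\\
[E_6,E_3^3]&=sc\,(q^{-4}E_3^2E_5^2-q^{-10}ctE_3E_4E_5+q^{-9}ctE_4^2),\\
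\Delta(E_2E_5^3)&=q^2sE_3E_5^4+(c-2)E_4E_5^3,\\
\Delta(E_3^2E_5^2)&=st\,(q^{-2}E_3E_5^4-q^{-6}cE_4E_5^3),\\
\Delta(E_3E_4E_5)&=-s^2c^{-1}E_3E_5^4+q^{-6}sE_4E_5^3,\\
\Delta(E_4^2)&=-s^2c^{-1}(q^{-3}+q^{-9})E_4E_5^3 .
\end{aligned}
$$
The first two lines give $[E_6,Y_3]=(1-q^{-6})h$, and the last four give $\Delta(h)=0$. Hence $[E_6,h]=(q^{-6}-1)hE_6=-[E_6,Y_3E_6]$. ∎
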